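\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\bigskip\noindent{\bf Step #1.}\par\nopagebreak\medskip}
\newtheorem*{theo*}{Theorem}

\title{On the integrability of the stretched open Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deift, Li, Spohn, Tomei and Trogdon showed that an open Toda chain whose ends are pulled apart by a constant force is completely integrable. They found its long-time behavior, conjugated it to a decoupled chain, and obtained action-angle variables and a Lax pair. We give a short proof of all these results, which does not use the solution of the unforced chain. In a freely falling frame the energy decreases, and this leads to the asymptotics. After a change of time the wave operator is the time-one map of a smooth Hamiltonian system, and hence a symplectic diffeomorphism.
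\end{abstract}

\maketitle

The chain of particles with exponential forces between neighbors goes back to a 1967 paper of M.~Toda \cite{To}. Its integrals were found in 1974 by M.~H\'enon \cite{He}, H.~Flaschka \cite{Fl} and S.~Manakov \cite{Ma}, the last two by means of a Lax pair. A year later J.~Moser \cite{Mo1} solved the open chain and showed that its particles are asymptotically free, with distinct velocities.

Moser also pointed out that free asymptotic motion is itself a source of integrals (see \cite{MZ}). If the wave operator comparing a flow with the free flow exists, and is smooth and symplectic, then it pulls the free momenta back to commuting integrals. In any application one must therefore prove both that a limit exists and that it is regular. B.~Simon \cite{Si} constructed classical wave operators for short range forces by prescribing data at infinite time. Repulsive systems were studied by E.~Gutkin \cite{Gu}, A.~Hubacher \cite{Hu}, W.~Oliva and M.~Castilla \cite{OC}, and G.~Gorni and G.~Zampieri \cite{GZ}. The results of \cite{GZ} cover the open Toda chain, but require a potential which is bounded below.

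\medskip
This paper concerns the open chain of $N\ge2$ particles with Hamiltonian
\[
H_c(q,p)=\frac12\sum_{n=1}^Np_n^2+\sum_{n=1}^{N-1}e^{q_n-q_{n+1}}+c\,(q_1-q_N).
\]
For $c>0$ the last term stretches the chain, and the potential is unbounded below. P.~Deift, L.-C.~Li, H.~Spohn, C.~Tomei and T.~Trogdon \cite{DLSTT} proved that $H_c$ is then integrable, by comparing it with the free and the decoupled Hamiltonians
\[
H_c^\#=\tfrac12|p|^2-f\cdot q,\qquad
H_c^d=H_c^\#+\sum_{n=2}^{N-2}e^{q_n-q_{n+1}},
\]
where $f=(-c,0,\dots,0,c)$ is the external force. Under $H_c^d$ the \emph{core} particles $2,\dots,N-1$ form an unforced Toda chain, and the two end particles fall freely. Let $U_t$, $\hat U_t$ and $U_t^\#$ be the flows of $H_c$, $H_c^d$ and $H_c^\#$. Thus
\begin{equation}\label{free}
U_t^\#(x,y)=\big(x+ty+\tfrac12t^2f,\ y+tf\big).
\end{equation}
Set
\[
X=\{(\beta,\alpha)\in\RR^N\times\RR^N:\ \alpha_2<\alpha_3<\dots<\alpha_{N-1}\}.
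\]
Below, ``smooth'' means $C^\infty$, and the constants in $O(\cdot)$ and the rates $\mu>0$ may depend on the solution.

\begin{theo*}
The flow $U_t$ exists for all $t\in\RR$, for every real $c$. For $c>0$ the following hold.
\begin{enumerate}
\item[(a)] For each solution there are $(\beta,\alpha)\in X$ and $\mu>0$ such that, as $t\to\infty$,
\begin{equation}\label{asym}
\begin{aligned}
q_n(t)&=\beta_n+\alpha_nt+\tfrac12f_nt^2+O(e^{-\mu t}),\\
p_n(t)&=\alpha_n+f_nt+O(e^{-\mu t}),\qquad 1\le n\le N.
\end{aligned}
\end{equation}
The errors for $n=1,N$, and the forces $e^{q_1-q_2}$ and $e^{q_{N-1}-q_N}$, are $O(e^{-\gamma t^2})$ for every $\gamma<c/2$.

\item[(b)] The wave operators
\[
W^\#=\lim_{t\to\infty}U^\#_{-t}\circ U_t,\qquad
\hat W^\#=\lim_{t\to\infty}U^\#_{-t}\circ\hat U_t
\]
exist and are smooth symplectic diffeomorphisms from $\RR^{2N}$ onto $X$.

\item[(c)] The symplectic diffeomorphism $W=(\hat W^\#)^{-1}\circ W^\#$ of $\RR^{2N}$ satisfies $W\circ U_t=\hat U_t\circ W$, and for each $z\in\RR^{2N}$
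\[
U_t(z)=\hat U_t(W(z))+O(e^{-\mu t}),\qquad t\to\infty.
\]
Moreover, $W=\lim_{t\to\infty}\hat U_{-t}\circ U_t$.

\item[(d)] There are global smooth canonical coordinates $\Theta_1,\dots,\Theta_N$, $\Lambda_1,\dots,\Lambda_N$ in which
\[
H_c=\Lambda_1+\Lambda_N+\frac12\sum_{n=2}^{N-1}\Lambda_n^2 .
\]
In particular, the $\Lambda_n$ are $N$ Poisson commuting integrals with everywhere independent differentials, and the $\Theta_n$ move linearly in time.

\item[(e)] Hamilton's equations for $H_c$ are equivalent to a Lax equation $\dot{\mathcal L}=[\mathcal L,\mathcal B]$, and the spectrum of $\mathcal L$ encodes the integrals $\Lambda_n$. The matrices are given in Step 5.
\end{enumerate}
\end{theo*}

This is the result of \cite{DLSTT}, with a few additions which cost nothing here. In that paper $W^\#$ is not shown to be bijective, and the details of its $C^1$ regularity and of the limit in (c) are left to the reader.

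The proof in \cite{DLSTT} bounds the core momenta successively by $O(t)$, $O(t^{1/2})$ and $O(1)$. It then separates their limits with a further Lyapunov function, and inverts $\hat W^\#$ using the explicit Toda scattering phases and the inverse spectral theory of Jacobi matrices. The action-angle variables are imported from the unforced chain.

We also proceed in five steps. In Step 1 a single identity, (\ref{energy}), gives global existence and the $O(1)$ bound at once. In Step 2 we separate the limiting velocities by looking at the width of a cluster. In Step 3 we move $t=\infty$ to a finite time, after which smoothness, symplecticity and bijectivity of both wave operators follow without any estimates on the variational equations. Steps 4 and 5 read off (c), (d) and (e). The only results we assume are textbook facts on ordinary differential equations: existence, uniqueness and continuation of solutions, their smooth dependence on initial time and data, and the symplecticity of Hamiltonian flows.

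Several ingredients have a history. The comparison flows, the definition of $W$, the action-angle variables for the end particles and the Lax pair are taken from \cite{DLSTT}. Passing to a falling frame is standard in the theory of the Stark effect \cite{AH}. The use of monotone sums of momenta appears in \cite{Gu} and \cite{DLSTT}. Step 2 adapts a classical type of argument for repelling particles on the line; compare \cite{Mo2} and \cite{Hu}. Compactification was used, together with invariant manifold theory, to prove regularity of asymptotic velocities in \cite{OC}, and with a change of time in \cite{MNO}; see \cite{WXJ} for the compactification of time in general. In Step 3 the vector field vanishes to infinite order at the added time, so no invariant manifolds are needed.

\step{1}

In Steps 1--3 we treat $H_c$ and $H_c^d$ together. Both have the form $H_c^\#+V(q)$ with $V=\sum_n w_n$, where $w_n=e^{q_n-q_{n+1}}$ if this term is present in the Hamiltonian, and $w_n=0$ otherwise. In particular, $w_0=w_N=0$.

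Along a solution let $y=p-tf$, the velocity relative to free fall. The equations of motion give $\dot y=-\nabla V(q)$, that is,
\begin{equation}\label{ydot}
\dot y_n=w_{n-1}-w_n,\qquad 1\le n\le N.
\end{equation}
The energy in the falling frame, $E=\frac12|y|^2+V(q)$, therefore satisfies
\begin{equation}\label{energy}
\dot E=(p-y)\cdot\nabla V=t\,f\cdot\nabla V=-ct\,(w_1+w_{N-1}).
\end{equation}
For any real $c$ this gives $|\dot E|\le2|ct|E$. Hence $E$, $p$ and $q$ are bounded on bounded time intervals, and solutions exist for all $t\in\RR$.

From now on $c>0$ and $t\ge0$. Then $E$ is nonincreasing, so $y$ is bounded. By (\ref{ydot}),
\[
\frac{d}{dt}(y_1+\dots+y_n)=-w_n\le0 .
\]
These sums are bounded and monotone, so they converge. Thus $y(t)$ has a limit $\alpha$, and
\begin{equation}\label{int}
\int_0^\infty w_n\,dt<\infty\qquad\text{for all } n.
\end{equation}
Integrating $\dot q=tf+y$, we get
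\begin{equation}\label{rough}
q(t)=\tfrac12t^2f+t\alpha+o(t).
\end{equation}
Since $f_1-f_2\le-c$ and $f_{N-1}-f_N\le-c$, it follows that
\begin{equation}\label{gauss}
w_1,\ w_{N-1}=O(e^{-\gamma t^2})\qquad\text{for every }\gamma<c/2 .
\end{equation}

\step{2}

For $2\le n\le N-2$, (\ref{rough}) gives $w_n=e^{(\alpha_n-\alpha_{n+1})t+o(t)}$. Hence $\alpha_n\le\alpha_{n+1}$ by (\ref{int}), and $w_n$ decays exponentially if the inequality is strict. We claim that it always is.

If not, let $\alpha_i=\dots=\alpha_j$, $2\le i<j\le N-1$, be a maximal run of equal values in the core. The forces $w_{i-1}$ and $w_j$ which act on this cluster from outside decay exponentially, by maximality or by (\ref{gauss}). So the width $d=q_j-q_i$ of the cluster satisfies
\[
\ddot d=w_i+w_{j-1}-w_{i-1}-w_j\ge-Ce^{-\mu t}
\]
for some $C,\mu>0$. As $\dot d\to\alpha_j-\alpha_i=0$, integration from $t$ to $\infty$ gives $\dot d\le C\mu^{-1}e^{-\mu t}$. Thus $d$ is bounded above, and the product $w_i\cdots w_{j-1}=e^{-d}$ is bounded away from zero. Then so is the sum $w_i+\dots+w_{j-1}$, contradicting (\ref{int}). This proves the claim, and all the $w_n$ decay exponentially.

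Now let $(x,y)=U^\#_{-t}(q,p)$. Here $y$ is as before and $x=q-tp+\frac12t^2f$, so that
\begin{equation}\label{xy}
\dot x=t\,\nabla V(q),\qquad \dot y=-\nabla V(q),\qquad q=x+ty+\tfrac12t^2f .
\end{equation}
The right sides of the two differential equations decay exponentially. Hence $(x,y)$ converges exponentially to a point $(\beta,\alpha)$, which lies in $X$ by the claim. The components $n=1,N$ of $\nabla V$ are $w_1$ and $-w_{N-1}$, so for these the convergence has the rate (\ref{gauss}). Applying (\ref{free}) multiplies the errors by at most $1+t$. We have proved (a), for $H_c^d$ as well as for $H_c$, and also that the limits in (b) exist and belong to $X$.

\step{3}

The system (\ref{xy}) is Hamiltonian, with time-dependent Hamiltonian $V(x+ty+\frac12t^2f)$. Introduce a new time $s$ by
\[
t=\frac{s}{1-s},\qquad \frac{dt}{ds}=(1+t)^2,
\]
so that $t=0$ and $t=\infty$ become $s=0$ and $s=1$. In the time $s$ the Hamiltonian is
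\[
G(s,x,y)=(1+t)^2\,V\big(x+ty+\tfrac12t^2f\big),\qquad s<1 .
\]
Put $G=0$ for $s\ge1$. We claim that $G$ is smooth on the open set
\[
D=\{(s,x,y):\ s<1\ \text{ or }\ (x,y)\in X\}.
\]
Indeed, for $s<1$ the function $G$, and each of its partial derivatives in $(s,x,y)$, is a finite sum of polynomials in $(t,y)$ times the exponentials
\[
\exp\Big(x_n-x_{n+1}+t(y_n-y_{n+1})+\tfrac12t^2(f_n-f_{n+1})\Big),\qquad 1\le n\le N-1 .
\]
For $(x,y)$ in a compact subset of $X$, these are uniformly $O(e^{-\delta t})$ for some $\delta>0$. For $n=1,N-1$ this is because $f_n-f_{n+1}\le-c$, and for the other $n$ it is because $f_n=f_{n+1}$ and $y_n<y_{n+1}$. So all derivatives of $G$ tend to zero as $s\uparrow1$, locally uniformly on $X$, and the claim follows.

By Steps 1 and 2, the solution with any given data at $s=0$ exists for $0\le s<1$ and tends to a point of $X$ as $s\uparrow1$. It therefore continues through $s=1$ as a solution in $D$. In other words, \emph{the wave operator is the time-one map of the smooth Hamiltonian $G$.} As such it is smooth, one-to-one and symplectic, and in particular a local diffeomorphism.

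It is also onto $X$. Given a point of $X$ at $s=1$, local existence provides a solution back to some $s_0\in(0,1)$. This corresponds to a finite value of $t$, and from there the solution continues back to $t=0$ by Step 1. This proves (b).

\step{4}

Letting $r\to\infty$ in $U^\#_{-r}\circ U_r\circ U_t=U^\#_t\circ U^\#_{-r-t}\circ U_{r+t}$, and in the same identity for $\hat U$, we obtain
\[
W^\#\circ U_t=U^\#_t\circ W^\#,\qquad \hat W^\#\circ\hat U_t=U^\#_t\circ\hat W^\#.
\]
Both wave operators are bijections onto $X$, so $W\circ U_t=\hat U_t\circ W$. The solutions $U_t(z)$ and $\hat U_t(W(z))$ satisfy (\ref{asym}) with the same data $W^\#(z)=\hat W^\#(W(z))$, and so their difference is $O(e^{-\mu t})$.

Finally, let $G$ and $\hat G$ be the Hamiltonians of Step 3 for $H_c$ and $H_c^d$. The map
\[
\hat U_{-t}\circ U_t=(U^\#_{-t}\circ\hat U_t)^{-1}\circ(U^\#_{-t}\circ U_t)
\]
follows $G$ from time $0$ to time $s$, and then follows $\hat G$ from $s$ back to $0$. Solutions depend continuously on their initial time and data, so as $s\uparrow1$ this map tends to $(\hat W^\#)^{-1}\circ W^\#=W$. This proves (c).

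\step{5}

By (b), $(\beta,\alpha)=W^\#(q,p)$ are global canonical coordinates. Since $H_c^\#$ is conserved by $U_t^\#$, and $V\to0$ along each solution,
\[
H_c^\#(W^\#(z))=\lim_{t\to\infty}H_c^\#(U_t(z))=H_c(z).
\]
Thus $H_c=\sum_n(\frac12\alpha_n^2-f_n\beta_n)$. Set
\[
(\Theta_n,\Lambda_n)=
\begin{cases}
(\beta_n,\ \alpha_n), & 2\le n\le N-1,\\[2pt]
(\alpha_n/f_n,\ \tfrac12\alpha_n^2-f_n\beta_n), & n=1,N.
\end{cases}
\]
In each case $(\beta_n,\alpha_n)\mapsto(\Theta_n,\Lambda_n)$ is a diffeomorphism of $\RR^2$ with Jacobian $1$. This proves (d), with $\dot\Theta_1=\dot\Theta_N=1$ and $\dot\Theta_n=\Lambda_n$ in the core.

For (e), write $(Q,P)=W(q,p)$. By (c), a curve $(q,p)$ solves the equations for $H_c$ if and only if $(Q,P)$ solves those for $H_c^d$. Introduce Flaschka's variables for the core,
\[
a_n=-\tfrac12P_n\quad(2\le n\le N-1),\qquad b_n=\tfrac12e^{(Q_n-Q_{n+1})/2}\quad(2\le n\le N-2),
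\]
with $b_1=b_{N-1}=0$. Let $L$ be the symmetric tridiagonal matrix with $L_{nn}=a_n$ and $L_{n+1,n}=b_n$, and let $B$ be the skew-symmetric tridiagonal matrix with $B_{n+1,n}=b_n$; both are indexed by $2,\dots,N-1$. Then $[L,B]$ is symmetric and tridiagonal, with diagonal entries $2(b_n^2-b_{n-1}^2)$ and off-diagonal entries $b_n(a_{n+1}-a_n)$. So $\dot L=[L,B]$ says that, in the core,
\begin{equation}\label{core}
\dot P_n=4b_{n-1}^2-4b_n^2,\qquad \dot Q_n-\dot Q_{n+1}=P_n-P_{n+1}.
\end{equation}
Next, with $\bar Q=\sum_{n=2}^{N-1}Q_n$ and $\bar P=\sum_{n=2}^{N-1}P_n$, let
\begin{align*}
L_n&=\begin{pmatrix}P_n&-2f_nQ_n\\1&-P_n\end{pmatrix},&
B_n&=\begin{pmatrix}0&-f_n\\0&0\end{pmatrix},\qquad n=1,N,\\
L_0&=\begin{pmatrix}1&\bar Q\\0&0\end{pmatrix},&
B_0&=\begin{pmatrix}0&\bar P\\0&0\end{pmatrix}.
\end{align*}
Multiplying out, $\dot L_n=[L_n,B_n]$ says that $\dot Q_n=P_n$ and $\dot P_n=f_n$ for $n=1,N$, and that $\frac{d}{dt}\bar Q=\bar P$ for $n=0$. Together with (\ref{core}), these are equivalent to the equations for $H_c^d$. We may therefore take
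\[
\mathcal L=L\oplus L_1\oplus L_N\oplus L_0,\qquad
\mathcal B=B\oplus B_1\oplus B_N\oplus B_0 .
\]
The first three blocks form the Lax pair of \cite{DLSTT}. The fourth records the center of mass of the core, which Flaschka's variables do not see.

It remains to identify the spectrum. The matrix $L$ evolves isospectrally, and by Step 2 for $H_c^d$ it converges to the diagonal matrix with entries $-\alpha_n/2$. Its eigenvalues are thus $-\Lambda_2/2>\dots>-\Lambda_{N-1}/2$. For $n=1,N$ we have $(Q_n,P_n)=(\beta_n,\alpha_n)$, because the end particles move in the same way under $\hat U_t$ and $U_t^\#$. Hence $L_n$ has eigenvalues $\pm\sqrt{2\Lambda_n}$. This completes the proof of the theorem. \qed

\bigskip
\noindent{\bf Remark:} The map $W$ is a symplectic diffeomorphism which intertwines the flows, so it pulls any action-angle variables for $H_c^d$ back to action-angle variables for $H_c$. This applies in particular to the variables used in \cite{DLSTT}, which are built from the spectral data of $L$.

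\medskip
\noindent{\bf Remark:} When $c<0$ the energy in (\ref{energy}) increases, and the argument gives only global existence. We make no further claim about the compressed chain.

\end{document}
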